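\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\PR}{\mathbb P}
\newcommand{\EX}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The local REM conjecture for multiway partitioning]{Proof of the local REM conjecture for multiway number partitioning and for singular weights}
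\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the number partitioning problem, $n$ weights are to be divided into $q$ subsets whose sums are as nearly equal as possible. For i.i.d.\ weights, the local REM conjecture of Bauke, Franz and Mertens predicts that the rescaled costs near any fixed value converge to a Poisson process, and that the corresponding partitions are uncorrelated. Borgs, Chayes, Mertens and Nair proved this for $q=2$ and weights with finite variance and a density in $L^{1+\epsilon}$, and left the case $q\ge3$ open. We prove the conjecture for every $q\geq2$ and every fixed energy, with no constraint on the sizes of the subsets. The weights need not have a density: our hypothesis covers all non-atomic self-similar measures, as well as all densities with finite variance and finite entropy. The entropy condition is optimal among integrability conditions, and there are densities for which the conjecture is false. For $q=2$ and an arbitrary density with finite variance, we give a necessary and sufficient condition for it to hold.
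\end{abstract}

\maketitle

\section{Introduction}

Random instances of hard optimization problems can often be read as disordered spin systems, and the physical picture then suggests precise conjectures about their solutions. This paper concerns one such conjecture, which says that the costs of random number partitioning look locally like the independent energies of Derrida's random energy model (REM) \cite{Der}.

An instance of $q$-way number partitioning is a list of weights $X_1,\dots,X_n$, to be divided into $q$ subsets with nearly equal sums. The case $q=2$ is the classical NP-hard problem, and the general case is also called multiprocessor scheduling. We describe a division by a Potts configuration $\sigma\in[q]^n$, where $[q]=\{1,\dots,q\}$, and write $S_a(\sigma)=\sum_{i:\sigma_i=a}X_i$ for the subset sums. Put $d=q-1$, and let $e_1,\dots,e_q\in\R^d$ be unit vectors with $e_a\cdot e_b=-1/d$ for $a\ne b$. Following \cite{BFM}, the \emph{energy} of $\sigma$ is
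\begin{equation}
E(\sigma)=|H(\sigma)|,\qquad H(\sigma)=\frac1{\sqrt n}\sum_{i=1}^nX_ie_{\sigma_i}.
\end{equation}
Thus $E(\sigma)^2=\frac q{dn}\sum_a(S_a(\sigma)-\bar S)^2$, where $\bar S=\frac1q\sum_iX_i$. Permuting the $q$ labels does not change the energy, and a \emph{partition} is a configuration up to such a relabelling. The \emph{overlap} of two configurations is the $d\times d$ matrix
\begin{equation}
Q(\sigma,\sigma')=\frac d{\sqrt n}\sum_{i=1}^ne_{\sigma_i}e_{\sigma'_i}^{T}.
\end{equation}
For $q=2$ the $e_a$ are Ising spins $\pm1$, and these are the usual energy and rescaled overlap.

When the weights are random, the roughly $q^n/q!$ energies are functions of only $n$ random variables. Mertens \cite{Mer} nevertheless proposed, for $q=2$, to treat the lowest energies as independent. Borgs, Chayes and Pittel \cite{BCP} proved the resulting Poisson limit for uniform weights. Bauke, Franz and Mertens \cite{BFM} then conjectured that the same limit, together with uncorrelated configurations, appears near every fixed energy $\alpha$ and for every $q$.

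For $q=2$ the conjecture was proved by Borgs, Chayes, Mertens and Nair \cite{BCMN1}, for weights with a finite second moment and a density in $L^{1+\epsilon}$. Under a further analyticity assumption they extended it to $\alpha=o(n^{1/4})$, and showed that it fails at $\alpha\asymp n^{1/4}$ \cite{BCMN2}. Related results concern other disordered systems \cite{BK2} and randomly diluted sets of configurations \cite{BGK,CF}.

Much less is known for $q\ge3$. Bovier and Kurkova \cite{BK1} proved Poisson convergence at $\alpha=0$ for uniform weights, under the restriction that every subset has exactly $n/q$ elements. They also identified the obstacle in the unrestricted problem: some, but not all, of the subset sums of one partition can be linear functions of those of other partitions. The unrestricted problem is listed as open in \cite[Section 4.1]{BCMN1}. See \cite{Pit} for bounds on the related question of perfect partitions of random integers.

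We prove the conjecture for all $q$ and all fixed $\alpha$. We also replace the $L^{1+\epsilon}$ assumption by a Fourier condition that allows singular distributions and is sharp on a logarithmic scale. Already for $q=2$, this goes beyond \cite{BCMN1}.

\section{Statement of Results}

Let $X_1,\dots,X_n$ be i.i.d.\ with law $\mu$, second moment $\tau^2\in(0,\infty)$, and characteristic function $\varphi(t)=\EX e^{itX_1}$. For a uniformly random $\sigma$, the vector $H(\sigma)$ converges in law to a centered Gaussian vector $G\in\R^d$ with covariance $(\tau^2/d)I$. Let $F(x)=\PR(|G|\le x)$. Given $\alpha\geq0$, we define the rescaled energies by
\begin{equation}\label{y}
y(\sigma)=\frac{q^n}{q!}\bigl(F(E(\sigma))-F(\alpha)\bigr).
\end{equation}

Call an interval $J$ \emph{admissible} if it is bounded and, in the case $\alpha=0$, contained in $[0,\infty)$. Let $Z$ be the number of partitions with rescaled energy in $J$, and let $y_1\le\dots\le y_Z$ be these energies. Represent each partition by a configuration chosen uniformly and independently among its labellings, and let $Q_{ij}$ be the overlap of the configurations belonging to $y_i$ and $y_j$.

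\begin{definition}\label{def}
The \emph{local REM holds at $\alpha$} if, for every admissible $J$, the vector $(Z,(y_i),(Q_{ij})_{i<j})$ converges in distribution to the following limit. The $y_i$ are the points in $J$ of a Poisson process of rate one. The $Q_{ij}$ are independent of these points and of each other, and have i.i.d.\ standard normal entries.
\end{definition}

Taking $J=[0,K]$ with $K$ large, we see that the first $l$ rescaled energies above $\alpha$ then converge to $(w_1,w_1+w_2,\dots,w_1+\dots+w_l)$, with i.i.d.\ mean one exponentials $w_i$. For $q=2$, the rescaling \eqref{y} is asymptotic to $\sqrt{2/(\pi\tau^2)}\,2^{n-1}e^{-\alpha^2/2\tau^2}(E-\alpha)$. So Definition~\ref{def} contains the conclusion of the main theorem of \cite{BCMN1}. In the same way, the following statement contains the conjecture of \cite[Sections 4--6]{BFM}.

\begin{conjecture}\label{conj}
If $\mu$ is uniform on $[0,1]$, the local REM holds for all $q\geq2$ and $\alpha\geq0$.
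\end{conjecture}

We use two assumptions, in which $|\cdot|$ also denotes Lebesgue measure. The first is Cram\'er's condition,
\begin{equation}\label{H1}
\limsup_{|t|\to\infty}|\varphi(t)|<1.
\end{equation}
The second asks for logarithmic decay outside a sparse set of frequencies: for every $\eps>0$ and all sufficiently large $T$,
\begin{equation}\label{H2}
\bigl|\{t\in[0,T]:|\varphi(t)|>\eps/\log T\}\bigr|\le T^\eps.
\end{equation}

\begin{theorem}\label{main}
Let $\mu$ have a finite second moment and satisfy \eqref{H1} and \eqref{H2}. Then the local REM holds for every $q\ge2$ and every $\alpha\ge0$.
\end{theorem}

Following \cite{RS}, we call a compactly supported law $\mu$, other than a point mass, \emph{uniformly perfect} if there are $N>1$ and $\gamma>0$ such that $\mu(B(x,Nr))\geq2^\gamma\mu(B(x,r))$ whenever $\supp\mu\not\subset B(x,Nr)$.

\begin{proposition}\label{classes}
Conditions \eqref{H1} and \eqref{H2} hold in each of the following cases.
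\begin{enumerate}
\item $\mu$ has a density $\rho$, and $\sup_{|\Omega|\le\eps}\mu(\Omega)=o(1/\log(1/\eps))$ as $\eps\to0$. This is true whenever $\int\rho\log^+\rho<\infty$.
\item $\varphi(t)=o(1/\log|t|)$ as $|t|\to\infty$.
\item $\mu$ is uniformly perfect. This is true for every non-atomic self-similar measure, for example the Cantor measure or any Bernoulli convolution.
\end{enumerate}
\end{proposition}

In particular, Conjecture~\ref{conj} is true. The logarithms in (1) and (2) cannot be improved.

\begin{proposition}\label{sharp}
If $\limsup_{\eps\to0}\mu([-\eps,\eps])\log(1/\eps)>0$, then the local REM fails for every $q\ge2$ and $\alpha\geq0$. This happens for a compactly supported density with $\varphi(t)=O(1/\log|t|)$. For each nondecreasing $\Phi$ with $\Phi(0)=0$ and $\Phi(x)=o(x\log x)$ as $x\to\infty$, it also happens for a compactly supported density with $\int\Phi(\rho)<\infty$.
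\end{proposition}

For two-way partitioning we can decide the conjecture for all densities. Let $\epsilon_1,\dots,\epsilon_n$ be independent uniform signs, independent of the weights, and put
\begin{equation}
\Lambda_n=2^n\min_{1\le|D|\le n/4}\dist\Bigl(\frac1{\sqrt n}\sum_{i\in D}\epsilon_iX_i,\ \{0,\alpha\}\Bigr),
\end{equation}
where $D$ runs over subsets of $[n]$.

\begin{theorem}\label{iff}
Let $q=2$ and $\alpha\geq0$, and let $\mu$ have a density and a finite second moment. Then the local REM holds at $\alpha$ if and only if $\Lambda_n\to\infty$ in probability.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item Suppose that $\mu$ has a unimodal density with mode $0$ and a finite second moment. By Theorem~\ref{main} and Propositions~\ref{classes} and~\ref{sharp}, for every $q$ and $\alpha$ the local REM holds if and only if $\mu([-\eps,\eps])=o(1/\log(1/\eps))$.
\item The condition in Theorem~\ref{iff} rules out nearby configurations with nearly equal energies. It plays the role of Leadbetter's anti-clustering condition in extreme value theory \cite{Lea}.
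\item Our results are for fixed $\alpha$. They do not include the results of \cite{BCMN2} on growing energies.
\end{enumerate}
\end{remark}

\section{Proof of Theorem~\ref{main}}

\subsection{Outline of the Proof}

The proofs in \cite{BCP,BCMN1,BK1} show that all factorial moments of $Z$ converge. In our setting this is false. Take Gaussian weights, $q=10$, $\alpha=0$ and $J=[0,1]$. There are of order $3^n$ partitions with only three nonempty subsets, and each has $y\in J$ with probability at least $c\,10^{-n/3}$. Since $10^{1/3}<3$, even $\EX Z$ diverges.

We therefore compute moments only over \emph{balanced} tuples of configurations, in which all label patterns occur about equally often. Classifying tuples by pattern counts is an idea from \cite{BCP,BCMN1}. The main new step, Lemma~\ref{key}, bounds the probability that a balanced tuple with energies in $J$ can be made unbalanced by adding \emph{one} further configuration with energy in $J$. There the partial linear dependences noted in \cite{BK1} are controlled by an entropy inequality. This one-step bound gives enough uniform integrability to finish by inclusion--exclusion.

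Fix $q$, $\alpha$ and an admissible $J$. Constants $c,C>0$ never depend on $n$ or on the configurations, and $n$ is always large. Let $W=W(J)\subset\R^d$ be the shell or ball for which $y(\sigma)\in J$ is equivalent to $H(\sigma)\in W$. By \eqref{y},
\begin{equation}\label{GW}
\PR(G\in W(J))=q!\,q^{-n}|J|.
\end{equation}
Put $\ell=q^{-2n}$. Let $\delta=q^{-n}$ if $\alpha>0$, and $\delta=q^{-n/d}$ if $\alpha=0$. For a large enough constant $K$, any $O(\ell)$-neighborhood of $W$ lies in
\[
W_*=\{x\in\R^d:\bigl||x|-\alpha\bigr|\le K\delta\}.
\]
Finally, let $\Gamma=\{0,\pm2\alpha\}$ if $d=1$, and $\Gamma=\{0\}$ if $d\geq2$.

\begin{lemma}\label{geom}\leavevmode
\begin{enumerate}
\item The intersection of $W_*$ with an affine subspace of dimension $r\ge1$ has $r$-dimensional volume at most $Cq^{-nr/d}$. If $\alpha>0$ and $r\geq2$, this volume is at most $Cq^{-n}$.
\item If $\dist(\Delta,\Gamma)\geq q^{-n/(2d)}$, then $|W_*\cap(W_*-\Delta)|\le Cq^{-5n/4}$.
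\end{enumerate}
\end{lemma}

\begin{proof}
If $\alpha=0$ or $d=1$, then $W_*$ consists of one or two balls of radius $Kq^{-n/d}$. In that case (1) is clear, and the intersection in (2) is empty.

Let $\alpha>0$ and $d\geq2$. Use coordinates $z$ on the subspace, centered at its point closest to the origin. On $W_*$, the quantity $|z|^2$ is bounded and confined to an interval of length $Cq^{-n}$. This gives volume at most $Cq^{-n/2}$ for $r=1$ and $Cq^{-n}$ for $r\geq2$, proving (1).

If $x$ and $x+\Delta$ lie in $W_*$, then $\bigl|2x\cdot\Delta+|\Delta|^2\bigr|\le Cq^{-n}$. So $x$ lies in a slab of width $Cq^{-n}/|\Delta|\le Cq^{-n/2}$. A slab of width $u$ contains at most a fraction $C\sqrt u$ of any sphere with radius close to $\alpha$. This proves (2).
\end{proof}

\subsection{Integral Representation}

Except in Case~4 of Lemma~\ref{key}, we use \eqref{H2} only through its consequence
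\begin{equation}\label{weak}
\bigl|\{t\in[0,T]:|\varphi(t)|>\eps\}\bigr|\le T^\eps\qquad\text{for every $\eps>0$ and all large $T$.}
\end{equation}

\begin{lemma}\label{decay}
For each $\beta>0$ there are $c>0$ and functions $r_n\geq0$ with $\int r_n\to0$ such that
\[
|\varphi(s/\sqrt n)|^{\beta n}\le e^{-cs^2}+r_n(s)\qquad\text{for }|s|\le q^{3n}.
\]
\end{lemma}

\begin{proof}
By \eqref{H1}, $\mu$ is neither a point mass nor a lattice law. Hence there are $t_0,c>0$ and $\lambda<1$ with $|\varphi(t)|\le e^{-ct^2}$ for $|t|\le t_0$ and $|\varphi(t)|\le\lambda$ for $|t|\geq t_0$. Let $r_n$ be the left-hand side restricted to $t_0\sqrt n<|s|\le q^{3n}$. By \eqref{weak},
\[
\int r_n\le2\sqrt n\,\bigl(q^{3n}\eps^{\beta n}+q^{3\eps n}\lambda^{\beta n}\bigr),
\]
which tends to zero if $\eps$ is small enough.
\end{proof}

The next lemma is a local limit theorem at the exponentially small scale $\ell$. Its proof follows the smoothing method of Stone \cite{Sto}. For $\Omega\subset\R^m$, let $\Omega^+$ be the closed $\sqrt m\,\ell$-neighborhood of $\Omega$.

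\begin{lemma}\label{llt}
Let $b_1,\dots,b_m$ be a basis of $\R^m$ and let $\beta>0$. Let $\nu_n$ be finite measures on $\R^m$ whose transforms $\hat\nu_n(t)=\int e^{it\cdot x}\nu_n(dx)$ satisfy
\begin{equation}\label{prod}
|\hat\nu_n(t)|\le\prod_{j=1}^m|\varphi(b_j\cdot t/\sqrt n)|^{\beta n}.
\end{equation}
\begin{enumerate}
\item For all Borel sets $\Omega$, we have $\nu_n(\Omega)\le C|\Omega^+|$, where $C$ depends only on $\mu$, $q$, $\beta$ and the basis.
\item Suppose also that $\hat\nu_n-p_n\hat\gamma\to0$ pointwise, where $p_n\in[0,1]$ and $\gamma$ is a nondegenerate Gaussian density. Then, uniformly in $x$,
\[
\nu_n\bigl(x+[0,\ell)^m\bigr)=\ell^m\bigl(p_n\gamma(x)+o(1)\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be continuous and integrable, and suppose that $\check f(t)=\int e^{-it\cdot x}f(x)\,dx$ has compact support. Fourier inversion gives
\begin{equation}\label{rep}
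\ell^{-m}\int f\Bigl(\frac{x'-x}\ell\Bigr)\nu_n(dx')=\frac1{(2\pi)^m}\int\check f(\ell t)e^{-it\cdot x}\hat\nu_n(t)\,dt.
\end{equation}
On the support of $\check f(\ell\,\cdot)$ we have $|b_j\cdot t|\le q^{3n}$. By \eqref{prod} and Lemma~\ref{decay}, $|\hat\nu_n|$ is bounded there by a fixed Gaussian function plus a function whose integral tends to zero. So \eqref{rep} is bounded uniformly in $x$. In the situation of (2), dominated convergence shows that it equals $p_n\gamma(x)\int f+o(1)$, uniformly in $x$.

For every $\eps>0$ there are such functions $f_\pm$ with $f_-\le\one_{[0,1)^m}\le f_+$ and $\int(f_+-f_-)<\eps$. Indeed, for $m=1$ one can take Selberg's functions $g_\pm$ \cite{Vaa}, and in general one takes $f_+(x)=\prod_jg_+(x_j)$ and
\[
f_-(x)=f_+(x)-\sum_j(g_+-g_-)(x_j)\prod_{i\ne j}g_+(x_i).
\]
This proves (2), and shows that every cube of side $\ell$ has mass at most $C\ell^m$. Covering $\Omega$ by grid cubes gives (1).
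\end{proof}

Condition \eqref{prod} holds for the law of $x+n^{-1/2}\sum_iX_iu_i$, for any $x\in\R^m$, as soon as each $b_j$ occurs at least $\beta n$ times among the vectors $u_i$. We will apply part (1) to such sums, often after conditioning on some of the weights. Only finitely many bases will occur in each application.

\subsection{Moments of Balanced Tuples}

Given configurations $\sigma^1,\dots,\sigma^k$, the \emph{pattern} of an index $i$ is $a(i)=(\sigma^1_i,\dots,\sigma^k_i)\in[q]^k$. Let $n_a$ be the number of indices with pattern $a$. Put $u_a=(e_{a_1},\dots,e_{a_k})\in\R^{dk}$, so that
\begin{equation}
h:=\bigl(H(\sigma^1),\dots,H(\sigma^k)\bigr)=\frac1{\sqrt n}\sum_iX_iu_{a(i)}.
\end{equation}
The vectors $u_a$ span $\R^{dk}$ and sum to zero, so they also span it affinely.

The function $r\mapsto(r+1)\log(r+1)$ is strictly convex, and takes the values $0$ and $q\log q$ at $r=0$ and $r=d$. We can therefore fix $\eta\in(0,1/2)$ such that
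\begin{equation}\label{eta}
\frac{r+1}q\log(r+1)\le\Bigl(\frac rd-2\eta\Bigr)\log q\qquad\text{for all integers }0<r<d.
\end{equation}
Let $\eta_k=(1-2^{-k})\eta$.

\begin{definition}
A $k$-tuple is \emph{balanced} if $n_a\geq(1-\eta_k)q^{-k}n$ for all $a\in[q]^k$. The empty tuple is balanced.
\end{definition}

This property is unchanged if the configurations are relabelled separately, so it is a property of tuples of partitions. The partitions in a balanced tuple are distinct, and each has $q!$ labellings. Since $\eta_{k+1}>\eta_k$, Hoeffding's inequality shows that for every balanced $k$-tuple,
\begin{equation}\label{few}
\#\{\sigma:(\sigma^1,\dots,\sigma^k,\sigma)\text{ is not balanced}\}\le q^ne^{-cn}.
\end{equation}

\begin{lemma}\label{mom}
Let $J_1,\dots,J_k$ be admissible intervals, and let $g$ be a continuous function of $\binom k2$ matrices with $0\le g\le1$. Then
\[
\frac1{(q!)^k}\sum_{\text{\rm balanced}}g\bigl((Q(\sigma^i,\sigma^j))_{i<j}\bigr)\,\PR\bigl(y(\sigma^j)\in J_j\text{ for all }j\bigr)\longrightarrow\bar g\prod_j|J_j|.
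\]
Here the sum runs over balanced $k$-tuples of configurations, and $\bar g$ is the mean of $g$ when all matrix entries are i.i.d.\ standard normals.
\end{lemma}

\begin{proof}
Let $\sigma^1,\dots,\sigma^k$ be uniform, and independent of each other and of the weights. Define
\[
\nu_n(\Omega)=\EX\bigl[g\,\one_{\text{balanced}}\,\one_{h\in\Omega}\bigr].
\]
Conditioning on the configurations, we see that \eqref{prod} holds with $\beta=q^{-k}/2$ and a basis chosen among the $u_a$.

The vector formed by $h$ and the overlaps is a normalized sum of i.i.d.\ centered vectors. Their coordinates are uncorrelated, because $\sum_ae_a=0$ and $q^{-1}\sum_ae_ae_a^T=I/d$. By the central limit theorem, this vector converges to $k$ copies of $G$ and $\binom k2$ standard Gaussian matrices, all independent. The tuple is balanced with probability tending to one. Hence $\hat\nu_n\to\bar g\hat\gamma$ pointwise, where $\gamma$ is the density of $k$ independent copies of $G$.

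The set $\Omega=\prod_jW(J_j)$ has volume $O(q^{-nk})$. The grid cubes of side $\ell$ that meet its boundary have total volume $O(\ell q^{-n(k-1)})=o(q^{-nk})$. Summing Lemma~\ref{llt}(2) over cubes and using \eqref{GW}, we get
\[
\nu_n(\Omega)=(q!\,q^{-n})^k\Bigl(\bar g\prod_j|J_j|+o(1)\Bigr),
\]
which is the claim.
\end{proof}

\subsection{Unbalanced Tuples}

We start with the entropy inequality. It bounds the freedom left to a configuration when a projection of its spins is a linear function of other spins.

\begin{lemma}\label{entropy}
Let $\Pi$ be the orthogonal projection onto a subspace $V\subset\R^d$ of codimension $r$, and let $A:\R^{dk}\to V$ be linear and onto. Suppose that $N(a)=\#\{b\in[q]:\Pi e_b=Au_a\}$ is positive for all $a\in[q]^k$. Then
\[
q^{-k}\sum_a\log N(a)\le\frac{r+1}q\log(r+1).
\]
\end{lemma}

\begin{proof}
Let $a$ be uniform in $[q]^k$, and write $Y=Au_a=\sum_jA_je_{a_j}$. Let $\Ent$ denote Shannon entropy. Different values of $Y$ correspond to disjoint sets of labels $b$. By Jensen's inequality,
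\begin{equation}\label{jensen}
\EX\log N(a)+\Ent(Y)\le\log q.
\end{equation}

Let $V_j$ be the sum of the ranges of $A_1,\dots,A_j$, with $V_0=\{0\}$, and let $v_j=\dim V_j-\dim V_{j-1}$. Then $\sum_jv_j=d-r$. Let $Y_j$ be the image of $A_je_{a_j}$ in $V_j/V_{j-1}$. This variable is a function of $a_j$, and it is determined by $Y$ and $a_{j+1},\dots,a_k$. The chain rule for mutual information therefore gives
\[
\Ent(Y)=\sum_jI(Y;a_j\mid a_{j+1},\dots,a_k)\geq\sum_j\Ent(Y_j).
\]

Since $Y_j$ has mean zero and its values span a space of dimension $v_j$, it takes at least $v_j+1$ values. Among functions of a uniform variable on $[q]$ with at least $v+1$ values, the entropy is smallest when the level sets have sizes $1,\dots,1,q-v$. Thus
\[
\Ent(Y_j)\geq\psi(v_j),\qquad\psi(v)=\log q-\frac{q-v}q\log(q-v).
\]
The function $\psi$ is concave with $\psi(0)=0$, hence subadditive. So $\Ent(Y)\geq\psi(d-r)$, and the lemma follows from \eqref{jensen}.
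\end{proof}

\begin{lemma}\label{key}
Let $k\geq0$, and let $(\sigma^1,\dots,\sigma^k)$ be balanced. Let $\cA$ be the event that $H(\sigma^j)\in W$ for all $j\le k$. Let $\cB$ be the event that $H(\sigma)\in W$ for some $\sigma$ such that $\sigma$ is not a relabelling of any $\sigma^j$ and $(\sigma^1,\dots,\sigma^k,\sigma)$ is not balanced. Then, uniformly in the tuple,
\[
\PR(\cA\cap\cB)=o(q^{-nk}).
\]
\end{lemma}

\begin{proof}
Put $\omega=\min\{\eta/2,1/(8d)\}$. Choose $\beta>0$ so small that $\beta':=q^{k+1}\beta\le q^{-k}/4$, and that there are at most $q^{\omega n}$ ways to choose a set of at most $\beta'n$ indices and give them labels. Since $n_a\geq q^{-k}n/2$, every pattern $a$ still occurs $\beta n$ times after $\beta'n$ indices are removed. Write $X_D=(X_i)_{i\in D}$. By Lemma~\ref{llt}(1),
\begin{equation}\label{condA}
\PR(\cA\mid X_D)\le Cq^{-nk}\qquad\text{whenever }|D|\le\beta'n.
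\end{equation}

\smallskip
\emph{Types.} Given $\sigma$, let $P$ be the set of pairs $(a,b)\in[q]^k\times[q]$ such that $(a(i),\sigma_i)=(a,b)$ for at least $\beta n$ indices $i$. Every $a$ occurs in some pair of $P$. Let $D$ be the set of indices with $(a(i),\sigma_i)\notin P$, so that $|D|\le\beta'n$. We call $(P,D,\sigma|_D)$ the \emph{type} of $\sigma$. There are at most $Cq^{\omega n}$ types.

\smallskip
\emph{Decomposition of $H(\sigma)$.} Let $V$ be the space of all $w\in\R^d$ for which there is an affine function $f_w$ on $\R^{dk}$ with $w\cdot e_b=f_w(u_a)$ for all $(a,b)\in P$. The function $f_w$ is unique, and hence linear in $w$. Let $\Pi$ be the orthogonal projection onto $V$, and let $r=d-\dim V$. Then there are a unique linear map $A:\R^{dk}\to V$ and a unique $\theta\in V$ with
\begin{equation}\label{affine}
\Pi e_b=Au_a+\theta\qquad\text{for all }(a,b)\in P.
\end{equation}
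These objects depend only on $P$, which has finitely many possible values. With $s=n^{-1/2}\sum_iX_i$ and $z=(I-\Pi)H(\sigma)$, we obtain
\begin{equation}\label{decomp}
H(\sigma)=Ah+s\theta+\Delta+z,\qquad\Delta=\frac1{\sqrt n}\sum_{i\in D}X_i\bigl(\Pi e_{\sigma_i}-Au_{a(i)}-\theta\bigr).
\end{equation}
Note that $\Delta$ depends only on the type and on $X_D$.

The vectors $(1,u_a,(I-\Pi)e_b)$ with $(a,b)\in P$ span $\R\times\R^{dk}\times V^\perp$. Indeed, suppose that $\lambda+t\cdot u_a+w\cdot e_b=0$ on $P$, with $w\in V^\perp$. Then $w\in V$, so $w=0$, and hence $\lambda=0$ and $t=0$.

Let $U=V^\perp+\R\theta$. It follows that, conditionally on $X_D$, Lemma~\ref{llt}(1) applies to $(h,s\theta+z)\in\R^{dk}\times U$, and also to $(h,s)$. By \eqref{decomp} and Fubini's theorem, if $U\neq\{0\}$ then
\begin{equation}\label{section}
\PR\bigl(\cA,\ H(\sigma)\in W\bigr)\le Cq^{-nk}\sup_{x\in\R^d}\operatorname{vol}_{\dim U}\bigl(W_*\cap(x+U)\bigr).
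\end{equation}

We also need the following fact:
\begin{equation}\label{onto}
\text{if $\theta=0$, then $A$ is onto $V$.}
\end{equation}
If some label $b_0$ occurs in no pair of $P$, then $e_{b_0}\cdot e_b=-1/d$ on $P$. Then $e_{b_0}\in V$ and $e_{b_0}\cdot\theta=-1/d$. So $\theta=0$ forces every label to occur. By \eqref{affine}, a vector $w\in V$ orthogonal to the range of $A$ is then orthogonal to every $e_b$, and so vanishes. This proves \eqref{onto}.

We now bound the contribution to $\PR(\cA\cap\cB)$ in four cases, which cover all $\sigma$.

\smallskip
\emph{Case 1: either $r=d$, or $\theta\ne0$, $\alpha>0$ and $r\geq1$.} Here either $U=\R^d$, or $\alpha>0$ and $\dim U\geq2$. By Lemma~\ref{geom}(1), the right-hand side of \eqref{section} is at most $Cq^{-n(k+1)}$. By \eqref{few}, the total contribution is at most $Cq^{-nk}e^{-cn}$.

\smallskip
\emph{Case 2: $\theta\ne0$, and either $\alpha=0$ or $r=0$.} Now $H(\sigma)\in W$ implies $\Pi H(\sigma)\in W$, because either $\Pi=I$, or $\alpha=0$ and we may enlarge $W$ to the smallest centered ball containing it. The condition
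\[
Ah+s\theta+\Delta\in W
\]
depends on $\sigma$ only through its type, so a union bound over types suffices. Apply Lemma~\ref{llt}(1) to $(h,s)$ given $X_D$, and use Lemma~\ref{geom}(1) for a line. Each type contributes at most $Cq^{-nk}q^{-n/d}$. The total is at most $Cq^{-nk}q^{-(1/d-\omega)n}$.

\smallskip
\emph{Case 3: $\theta=0$ and $0<r<d$.} Fix the type. By \eqref{affine}, each $\sigma_i$ with $i\notin D$ has at most $N(a(i))$ possible values, with $N$ as in Lemma~\ref{entropy}. That lemma applies by \eqref{onto}. Each $n_a$ equals $(1-\eta_k)q^{-k}n$ plus a nonnegative excess, and the excesses add up to $\eta_kn$. Using \eqref{eta}, we get
\[
\sum_an_a\log N(a)\le n\,\frac{r+1}q\log(r+1)+\eta n\log q\le\Bigl(\frac rd-\eta\Bigr)n\log q.
\]
So there are at most $q^{(r/d-\eta)n}$ configurations of this type. By \eqref{section} and Lemma~\ref{geom}(1), each contributes at most $Cq^{-nk}q^{-nr/d}$. The total over all types is at most $Cq^{-nk}q^{-(\eta-\omega)n}$.

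\smallskip
\emph{Case 4: $\theta=0$ and $r=0$.} Now $Au_a=\sum_jA_je_{a_j}$ belongs to $\{e_1,\dots,e_q\}$ for every $a$. Suppose that two of the $A_j$ are nonzero. Varying the two corresponding coordinates of $a$, we find points $x,x+p,x+p',x+p+p'$ in this set with $p,p'\ne0$. This contradicts the affine independence of $e_1,\dots,e_q$. By \eqref{onto}, exactly one $A_j$ is nonzero. It is invertible, so it permutes the $e_b$. Thus $\sigma$ agrees outside $D$ with a relabelling of $\sigma^j$.

After relabelling $\sigma$, it remains to consider the at most $kq^{\omega n}$ configurations $\sigma$ that differ from some $\sigma^j$ exactly on a set $D'$ with $1\le|D'|\le\beta'n$. For these,
\[
\Delta':=H(\sigma)-H(\sigma^j)=\frac1{\sqrt n}\sum_{i\in D'}X_i\bigl(e_{\sigma_i}-e_{\sigma^j_i}\bigr).
\]
Condition on $X_{D'}$, and use \eqref{condA}, Lemma~\ref{llt}(1) and Lemma~\ref{geom}(2). This gives
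\begin{equation}\label{short}
\PR\bigl(\cA,\ H(\sigma)\in W\bigr)\le Cq^{-nk}\Bigl(q^{-n/4}+\PR\bigl(\dist(\Delta',\Gamma)<q^{-n/(2d)}\bigr)\Bigr).
\end{equation}
The first term is negligible after summing over $\sigma$, since $\omega<1/4$.

For the second term, fix a unit vector $w$ for which the numbers $w\cdot e_b$ are distinct. Then $\sqrt n\,w\cdot\Delta'=\sum_{i\in D'}\lambda_iX_i$ with $c\le|\lambda_i|\le2$. Esseen's inequality \cite{Ess} states that for any real random variable $Y$,
\[
\sup_x\PR(|Y-x|\le1/R)\le\frac CR\int_0^R|\EX e^{itY}|\,dt.
\]
Take $R=q^{n/(2d)}/\sqrt n$, and put $T=2R$ and $m=|D'|$. We have $\prod_i|\varphi(\lambda_it)|\le m^{-1}\sum_i|\varphi(\lambda_it)|^m$. Therefore, by \eqref{H2}, for every $\eps\in(0,1/2)$ and large $n$,
\[
\PR\bigl(\dist(\Delta',\Gamma)<q^{-n/(2d)}\bigr)\le\frac CT\int_0^T|\varphi(t)|^m\,dt\le C\Bigl(\frac\eps{\log T}\Bigr)^m+CT^{-1/2},
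\]
with $C$ independent of $m$ and $\eps$. At most $(dn)^m/m!$ configurations differ from $\sigma^j$ in exactly $m$ places. The sum of these probabilities over $\sigma$ is thus at most
\[
C\bigl(e^{\eps dn/\log T}-1\bigr)+Cq^{\omega n}T^{-1/2}.
\]
The last term tends to zero because $\omega<1/(4d)$. Since $n/\log T$ is bounded and $\eps$ is arbitrary, Case~4 contributes $o(q^{-nk})$.
\end{proof}

\subsection{Poisson Convergence and Overlaps}

Let $Z_k$ be the number of ordered balanced $k$-tuples of partitions with rescaled energies in $J$. Let $R_k$ be the number of these tuples that become unbalanced when some further partition with rescaled energy in $J$ is appended. Lemmas~\ref{mom} and~\ref{key} give
\[
\EX Z_k\to|J|^k,\qquad\EX R_k\to0.
\]

Let $\cG_m$ be the event that every tuple of at most $m$ distinct partitions with rescaled energies in $J$ is balanced. Considering a shortest unbalanced tuple, we see that $\PR(\cG_m^c)\le\sum_{k<m}\EX R_k\to0$.

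A tuple counted by $Z_k$ but not by $R_k$ has $Z-k$ balanced extensions. Hence, for $L>k$,
\[
Z_k\le L^k\one_{Z\le L}+\frac{Z_{k+1}}{L-k}+R_k.
\]
Multiply by $\one_{\cG_m^c}$, take expectations, and let first $n\to\infty$ and then $L\to\infty$. We obtain
\begin{equation}\label{UI}
\EX\bigl[Z_k\one_{\cG_m^c}\bigr]\to0\qquad\text{for all $k$ and $m$}.
\end{equation}

We finish by inclusion--exclusion, as in \cite{BK1}. Fix $l\geq0$, disjoint subintervals $J_1<\dots<J_l$ of $J$, and a function $g$ of $\binom l2$ overlaps as in Lemma~\ref{mom}. Let $M$ be the sum of $g$ over all $l$-tuples of partitions whose $j$th member has rescaled energy in $J_j$ for each $j$. The overlaps are computed with the random labellings.

Write $(x)_p=x(x-1)\cdots(x-p+1)$. On $\cG_m$, and for $l+p\le m$, the variable $M\,(Z-l)_p$ is a sum over balanced $(l+p)$-tuples. This sum is always at most $Z_{l+p}$. By Lemma~\ref{mom} and \eqref{UI},
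\[
\EX\bigl[M\,(Z-l)_p\,\one_{\cG_m}\bigr]\to\bar g\,|J|^p\prod_{j\le l}|J_j|.
\]
When $Z\geq l$, the partial sums of $\sum_p(-1)^p(Z-l)_p/p!$ are alternately upper and lower bounds for $\one_{Z=l}$. When $Z<l$, we have $M=0$. Since $M\one_{Z=l}\le1$ and $\PR(\cG_m^c)\to0$, letting $n\to\infty$ and then $m\to\infty$ gives
\[
\EX\bigl[g\bigl((Q_{ij})_{i<j}\bigr);\ Z=l,\ y_1\in J_1,\dots,y_l\in J_l\bigr]\to\bar g\,e^{-|J|}\prod_{j\le l}|J_j|.
\]
The right-hand side is the same expectation under the limit law in Definition~\ref{def}. That law is carried by finite sets of distinct points, so these limits imply convergence in distribution. This proves Theorem~\ref{main}. \qed

\section{Conditions on the Weights}

\subsection{Proof of Proposition~\ref{classes}}

(1) Condition \eqref{H1} follows from the Riemann--Lebesgue lemma. The set $\Omega=\{\rho>T^{\eps/2}\}$ has Lebesgue measure at most $T^{-\eps/2}$, so $\mu(\Omega)\le\eps/(2\log T)$ for large $T$. By Plancherel's theorem, the Fourier transform of $\rho\one_{\Omega^c}$ has squared $L^2$ norm at most $2\pi T^{\eps/2}$. Its modulus therefore exceeds $\eps/(2\log T)$ on a set of measure at most $8\pi\eps^{-2}T^{\eps/2}\log^2T$. This gives \eqref{H2}. If $\int\rho\log^+\rho<\infty$ and $|\Omega|\le\eps$, then
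\[
\mu(\Omega)\le\eps^{1/2}+\frac2{\log(1/\eps)}\int_{\rho>\eps^{-1/2}}\rho\log\rho=o\Bigl(\frac1{\log(1/\eps)}\Bigr).
\]

(2) For large $T$, we have $|\varphi(t)|\le\eps/\log T$ for all $t\geq T^\eps$.

(3) Iterating the definition gives $\kappa\in(0,1)$ such that $\mu(B(x,\kappa r))\le\frac12\mu(B(x,r))$ for all $x$ and all small $r$. Take $r=1/|t|$, and sum over the points $x$ with $tx-\arg\varphi(t)\in2\pi\mathbb Z$. The balls $B(x,r)$ are disjoint. So with probability at least $1/2$, the variable $tX_1-\arg\varphi(t)$ is at distance at least $\kappa$ from $2\pi\mathbb Z$. Thus $|\varphi(t)|\le(1+\cos\kappa)/2$ for large $|t|$, which gives \eqref{H1}.

For \eqref{H2} we use a theorem of Rossi and Shmerkin \cite[Section 3.3]{RS}: if $\mu$ is uniformly perfect and $\eps>0$, there are $m$ and $C$ such that $\mu^{*m}(B(x,r))\le Cr^{1-\eps/2}$ for all $x$ and $r$. Let $Y,Y'$ be independent with law $\mu^{*m}$. The function $(1-|x|)_+$ has a nonnegative Fourier transform that is bounded below on $[-1,1]$. Hence
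\[
\int_0^T|\varphi|^{2m}\le CT\,\EX\bigl(1-T|Y-Y'|\bigr)_+\le CT^{\eps/2}.
\]
Markov's inequality now gives \eqref{H2}.

Finally, let $\mu$ be self-similar and non-atomic, and let $N>2$. Suppose that $B(x,r)$ meets $\supp\mu$ and that $B(x,Nr)$ does not contain it. Then $\supp\mu$ has diameter at least $Nr/2$. So $\mu$ is a mixture of similar copies of itself with diameters between $cNr$ and $Nr/2$, where $c$ depends only on $\mu$. Each copy that meets $B(x,r)$ lies in $B(x,Nr)$. It gives $B(x,r)$ at most the fraction $\sup_{x'}\mu(B(x',C/N))$ of its mass, which is below $1/2$ for large $N$. Thus $\mu$ is uniformly perfect. \qed

\subsection{Proof of Proposition~\ref{sharp}}

Along a subsequence of $n$, we have $\mu([-q^{-2n},q^{-2n}])\geq c/n$. So with probability at least some $c'>0$, there is a weight with $|X_i|\le q^{-2n}$. In any partition we can move this weight so as to obtain a different partition. Since $F$ is Lipschitz, this changes $y$ by $O(q^{-n})$.

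Suppose that the local REM holds, and take $J=[0,K]$ with $K$ large. With probability greater than $1-c'$, there is a rescaled energy in $[1,K-1]$, and all rescaled energies in $J$ are at least $1/n$ apart. This is a contradiction.

For the first example, take
\[
\rho(x)=\frac1{|x|\log^2|x|},\qquad0<|x|<e^{-2}.
\]
Then $\mu([-\eps,\eps])=2/\log(1/\eps)$. For large $t$, the region $|x|\le1/t$ contributes at most $2/\log t$ to $|\varphi(t)|$. Since $\rho$ decreases in $|x|$, the rest contributes $O(\rho(1/t)/t)=O(\log^{-2}t)$.

For the second example, spread mass $1/m_j$ uniformly on $[2^{-m_j-1},2^{-m_j}]$ for $j\ge1$, and spread the remaining mass uniformly on $[1,2]$. The $j$th interval contributes $\Phi(x_j)/(m_jx_j)$ to $\int\Phi(\rho)$, where $x_j=2^{m_j+1}/m_j$. This tends to zero as $m_j\to\infty$, so the integral is finite if $m_j$ grows fast enough. \qed

\subsection{Proof of Theorem~\ref{iff}}

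We use Ising spins $\sigma_i=\pm1$. Replacing $X_i$ by $\epsilon_iX_i$ permutes the configurations and preserves energies and overlaps. So we may assume that the density $\rho$ is even, and omit the signs from $\Lambda_n$. For every $\sigma$, the vector $(\sigma_iX_i)$ then has the same law as $(X_i)$. Conditions \eqref{H1} and \eqref{weak} hold by the Riemann--Lebesgue lemma.

Let $\cI=\{i:\rho(X_i)>n\}$ and $\pi_n=\PR(1\in\cI)$, so that $\pi_n\to0$. For all fixed $\beta>0$ and $k$,
\begin{equation}\label{fewI}
\PR(|\cI|>\beta n)\le2^n\pi_n^{\beta n}=o(2^{-nk}).
\end{equation}
Let $\cF$ be generated by $\cI$ and $(X_i)_{i\in\cI}$. Given $\cF$, the other weights are i.i.d.\ with law $\mu(\,\cdot\mid\rho\le n)$. Let $\varphi_n$ be the characteristic function of this law. We have $|\varphi_n-\varphi|\le2\pi_n$. Also $|\varphi_n(t)|\le e^{-ct^2}$ on a fixed neighborhood of $0$, because these laws dominate a fixed nonzero absolutely continuous measure. Hence the proofs of Lemmas~\ref{decay} and~\ref{llt} apply with $\varphi_n$ in place of $\varphi$.

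Call a nonempty set $D$ with $|D|\le n/4$ a \emph{$K$-relation for $\sigma$} if $n^{-1/2}\sum_{i\in D}\sigma_iX_i$ is within $K2^{-n}$ of $\{0,\pm\alpha\}$. For fixed $D$ and $\sigma$, integrating first over a weight with $\rho(X_i)\le n$ gives
\begin{equation}\label{reg}
\PR\bigl(D\text{ is a $K$-relation for }\sigma,\ D\not\subset\cI\bigr)\le CKn^{5/2}2^{-n}.
\end{equation}
There are at most $2^{0.82n}$ sets $D$ with $|D|\le n/4$.

\smallskip
\emph{Sufficiency.} Only Case~4 of Lemma~\ref{key} needs a new proof. If $H(\sigma^j)$ and $H(\sigma)$ lie in $W$, and $\sigma$ differs from $\sigma^j$ exactly on $D'$, then $D'$ is a $K$-relation for $\sigma^j$, with $K$ depending only on $\alpha$ and $J$. By \eqref{condA} and \eqref{reg}, the sets $D'\not\subset\cI$ contribute $o(2^{-nk})$ in total.

The event that some $D'\subset\cI$ is a $K$-relation for $\sigma^j$ belongs to $\cF$. By symmetry, its probability is at most $2\PR(\Lambda_n\le K)=o(1)$. On $\{|\cI|\le\beta n\}$, Lemma~\ref{llt}(1) for $\varphi_n$ gives $\PR(\cA\mid\cF)\le C2^{-nk}$. Together with \eqref{fewI}, this shows that these sets also contribute $o(2^{-nk})$.

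\smallskip
\emph{Necessity.} Suppose that $\PR(\Lambda_n\le K)\geq2c$ along a subsequence. Let $\cE\in\cF$ be the event that $|\cI|\le n/4$ and that $n^{-1/2}\sum_{i\in D}X_i$ is within $K2^{-n}$ of $\{0,\alpha\}$ for some nonempty $D\subset\cI$. By \eqref{fewI} and \eqref{reg}, $\PR(\cE)\geq c$ along the subsequence.

Let $\sigma=(1,\dots,1)$ and $\nu_n=\PR(\cE,\ H(\sigma)\in\cdot\,)$. With $s_\cI=n^{-1/2}\sum_{i\in\cI}X_i$,
\[
\hat\nu_n(t)=\EX\bigl[\one_\cE\,e^{its_\cI}\varphi_n(t/\sqrt n)^{n-|\cI|}\bigr].
\]
Here $|\cI|/n\to0$ in probability, and $\EX s_\cI^2=\EX[X_1^2;\,1\in\cI]\to0$. Also $\varphi_n(t/\sqrt n)^n\to e^{-\tau^2t^2/2}$ by Lindeberg's theorem. So Lemma~\ref{llt}(2) for $\varphi_n$ applies with $p_n=\PR(\cE)$, and gives
\[
\PR\bigl(\cE,\ H(\sigma)>0,\ y(\sigma)\in[0,1]\bigr)=\bigl(\PR(\cE)+o(1)\bigr)2^{-n}.
\]
On this event, flipping the spins in $D$ gives a different partition $\sigma'$ with $|E(\sigma')-\alpha|\le C2^{-n}$ and $Q(\sigma,\sigma')\geq\sqrt n/2$. Both rescaled energies lie in a fixed admissible interval $J$.

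Let $Z'\le Z$ count the partitions with $y\in J$ whose overlap with another such partition has modulus at least $\sqrt n/2$. Every partition has one labelling with $H>0$. Summing the last estimate over all $2^n$ configurations, by symmetry, we get $\EX Z'\geq c+o(1)$ along the subsequence.

On the other hand, $\PR(y(\sigma)\in J)$ does not depend on $\sigma$, so Lemma~\ref{mom} with $k=1$ gives $\EX Z\to|J|$. If the local REM held, $Z$ would converge in law to a Poisson variable with this mean, and would therefore be uniformly integrable. We would also have $\PR(Z'>0)\to0$. Then $\EX Z'\le\EX[Z;\,Z'>0]\to0$, a contradiction. \qed

\section{Generalizations and open problems}

\subsection{Other Cost Functions}

Let $\mathcal N:\R^d\to[0,\infty)$ be convex, positively homogeneous, positive away from the origin, and invariant under relabelling. Replace $|\cdot|$ by $\mathcal N$ in the definitions of $E$ and $F$. At $\alpha=0$, the proof of Theorem~\ref{main} used only these facts about the sets $W(J)$: they are invariant under relabelling, satisfy \eqref{GW}, lie in a ball of radius $O(q^{-n/d})$, and have boundaries whose $O(\ell)$-neighborhoods have volume $O(\ell)$. All of these remain true, so the theorem holds at $\alpha=0$ for the cost $\mathcal N(H(\sigma))$. In particular, it gives the limit law of the optimal makespan.

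\begin{corollary}
Under the assumptions of Theorem~\ref{main}, let $M_n=\min_\sigma\max_aS_a(\sigma)-\bar S$. Then
\[
\frac{q^{\,n+3q/2-1}}{q!\,(q-1)!}\Bigl(\frac{M_n}{\sqrt{2\pi\tau^2n}}\Bigr)^{q-1}
\]
converges in distribution to an exponential variable with mean one.
\end{corollary}

\begin{proof}
Take $\mathcal N(x)=\frac dq\max_ax\cdot e_a$, so that $\mathcal N(H(\sigma))=n^{-1/2}\max_a(S_a-\bar S)$. The Gaussian limit of $n^{-1/2}(S_a-\bar S)_a$ is isotropic on the hyperplane $\sum_av_a=0$, with variance $\tau^2/q$ in each direction. The simplex $\{\max_av_a\le x\}$ in this hyperplane has volume $\sqrt q\,(qx)^d/d!$. Hence
\[
F(x)\sim\Bigl(\frac q{2\pi\tau^2}\Bigr)^{d/2}\frac{\sqrt q\,(qx)^d}{d!}\qquad\text{as }x\to0.
\]
The smallest rescaled energy is $(q^n/q!)F(M_n/\sqrt n)$, and it converges to a mean one exponential.
\end{proof}

\subsection{Phase Transition}

A heuristic of Bauke and Mertens \cite{BM}, reviewed in \cite[Section 4.3]{BCMN1}, places the onset of the local REM where the entropy of the disorder equals that of the configurations. Theorem~\ref{main} shows that this entropy cannot in general be taken to be Shannon entropy.

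Let $q=2$, and let each weight in $[0,1]$ consist of $m$ independent binary digits, each equal to $1$ with probability $p\in(0,1)$. Suppose that $m/n\to\kappa$. With infinitely many digits the law is self-similar and non-atomic, so the local REM holds for it. Truncating after $m$ digits changes every energy by at most $\sqrt n\,2^{-m}$. If $\kappa>1$, this is $o(2^{-n})$, and the local REM persists. If $\kappa<1$, the energies lie on a lattice whose spacing is much larger than $2^{-n}$, and the local REM fails. The transition is thus at $\kappa=1$ for every $p$, although for small $p$ the entropy of a weight is an arbitrarily small fraction of $n$ bits.

\subsection{Open Problems}

Conditions \eqref{H1} and \eqref{H2} are sharp in the sense of Proposition~\ref{sharp}, but we have not found a necessary and sufficient condition for singular laws, or for general densities when $q\geq3$. We have also not treated weights with infinite variance, or energies that grow with $n$ when $q\geq3$.

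\end{document}
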